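\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\encadre}[1]{\fbox{$\displaystyle #1$}}
\newcommand{\enonce}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}
\newcommand{\defin}[1]{\textbf{\slshape #1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tgm}{\tilde\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Oi}{O_\infty}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\jr}{\langle r\rangle}
\newenvironment{remark}{\begin{description}\item[\emph{Remark :}]\em}{\end{description}}
\newenvironment{example}{\begin{description}\item[\emph{Example :}]\em}{\end{description}}

\title{\textbf{Uniqueness and Non-uniqueness of the Dirac Gauge\\ in the 3+1 Formalism}}
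\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Preface}

In Gourgoulhon's lecture notes on the 3+1 formalism \cite{Gou07}, the Dirac gauge appears as a condition that leaves no freedom in the spatial coordinates. We prove that this is true in an explicit range of strong fields and false in general. The counterexample is a smooth, asymptotically flat vacuum slice with topology $\R^3$ which carries a continuum of Dirac coordinate systems.

The reader is assumed to know the conformal decomposition (Chap.~6 of Ref.~\cite{Gou07}) and the usual $L^p$ and Schauder estimates for elliptic systems. No step relies on a numerical computation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The \defin{Dirac gauge} is a prescription for the three coordinates on a spacelike hypersurface. If $\gamma_{ij}$ is the induced metric in Cartesian-type coordinates and $\gamma$ its determinant, the prescription reads
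\be \label{e:dirac}
\encadre{\partial_j\tgm^{ij}=0},\qquad \tgm^{ij}:=\gamma^{1/3}\gamma^{ij}.
\ee
To keep it during the evolution, one solves at each instant an elliptic equation for the shift vector $\beta$, whose left-hand side is
\be \label{e:P}
(P\beta)^i:=\tgm^{jk}\partial_j\partial_k\beta^i+\frac13\tgm^{ij}\partial_j\partial_k\beta^k .
\ee

Condition (\ref{e:dirac}) goes back to Dirac (1959) \cite{Dir59}, who needed it to reduce the Hamiltonian theory. Smarr and York (1978) \cite{SY78} examined it for numerical purposes. Bonazzola, Gourgoulhon, Grandcl\'ement and Novak (2004) \cite{BGGN04} combined it with maximal slicing to build their fully constrained scheme. The uniqueness of the coordinates, up to boundary conditions, is asserted in that article, in Sec.~9.4 of Ref.~\cite{Gou07} and by Cordero-Carri\'on et al.\ (2008) \cite{CC08}. Later work on the uniqueness of the elliptic sector, in 2009 \cite{CC09} and 2025 \cite{SP25}, rearranged the scalar equations so that the maximum principle applies. That principle gives no information on the vector operator (\ref{e:P}).

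For metrics and coordinate changes close to the trivial ones, uniqueness follows from the implicit function theorem. We know of no earlier result outside this regime. Non-abelian gauge theories suggest caution, since Gribov (1978) \cite{Gri78} found distinct gauge-equivalent potentials that obey the Coulomb condition. Such \defin{Gribov copies} have also been studied for three-dimensional anti-de Sitter gravity \cite{ACGO11}.

We work on $\R^3$, with asymptotically flat metrics and coordinate changes tending to the identity at infinity (see Sec.~\ref{s:frame} for the decay rates). Let $G$ be the matrix $(\tgm^{ij})$. Our main result is the following.

\enonce{\textbf{Non-uniqueness theorem.} There exist smooth, axisymmetric, asymptotically flat solutions of the vacuum constraints on $\R^3$ with these properties.
\begin{itemize}
\item[(i)] The Cartesian coordinates $(x^i)$ obey the Dirac gauge.
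\item[(ii)] So does every member of a closed curve of other global coordinate systems ${x'}^i=x^i+O(r^{-1})$. The corresponding matrices $G'$ are not axisymmetric, and they form a continuum of distinct fields.
\item[(iii)] In each of the systems $({x'}^i)$, the equation $P\beta=0$ has a smooth solution $\beta\neq0$ with $\beta=O(r^{-1})$.
\end{itemize}}

Thus the Dirac gauge need not determine the coordinates, respect the symmetries of the slice, or determine the shift. The second result gives a range in which no ambiguity occurs. It puts no bound on the size of the derivatives of the metric.

\enonce{\textbf{Uniqueness theorem.} Two Dirac coordinate systems for the same metric, with matrices $G$ and $G'$, coincide in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is the identity matrix, whatever $G'$;
\item[(b)] for both $G$ and $G'$, the ratio of the largest eigenvalue to the smallest one is at most $5$ at each point.
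\end{itemize}
Moreover, in the Dirac gauge, $P$ is invertible whenever $\tr G\,\tr G^{-1}<81$ everywhere.}

Two questions are left open. The mean curvature of our examples has compact support but is not zero, so we do not decide whether copies occur on maximal slices. Nor do we decide whether every metric admits at least one Dirac coordinate system.

Section~\ref{s:eq} turns the gauge condition into an equation for the coordinates, and Sec.~\ref{s:uniq} proves the uniqueness theorem. The counterexample is then built in three steps. We find a zero mode of $P$ on an infinite twisted column (Sec.~\ref{s:col}), close the column into a large ring (Sec.~\ref{s:ring}), and obtain the copies by a bifurcation argument (Sec.~\ref{s:copies}). Appendix~\ref{s:vac} completes the resulting conformal metric into vacuum data.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirac gauge as an equation for the coordinates} \label{s:eq}

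\subsection{Framework and notations} \label{s:frame}

We set $r=|x|$ and write $u=\Oi(r^{-d})$ when $\partial^j u=O(r^{-d-j})$ for all $j\geq0$. For matrices, $A:B=\tr(AB^{\rm T})$ and $|A|^2=A:A$. The letters $c$ and $C$ denote positive constants that may change from line to line.

A \defin{Dirac metric} is a smooth field $G$ of positive definite symmetric matrices on $\R^3$ such that
\be
\det G=1,\qquad \partial_jG^{ij}=0,\qquad G-I=\Oi(r^{-1}).
\ee
An \defin{admissible change of coordinates} is a smooth diffeomorphism $x'=\Phi(x)=x+\xi(x)$ with $\xi=\Oi(r^{-3/4})$. We attach to it
\be
E:=(\partial_j\xi^i),\qquad F:=I+E,\qquad J:=\det F .
\ee

\subsection{Transformation law}

In the new coordinates, $G'\circ\Phi=J^{-2/3}FGF^{\rm T}$. The transformation rule of a divergence gives
\[
\frac{\partial {G'}^{il}}{\partial {x'}^l}=J^{-1}\partial_j\left[J\,{G'}^{il}(F^{-1})^j_{\ l}\right]
=J^{-1}\partial_j\left(J^{1/3}F^i_{\ k}G^{kj}\right).
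\]
Hence $G'$ is a Dirac metric if and only if
\be \label{e:nl}
\encadre{\partial_j\left(J^{1/3}G^{jk}\partial_k\Phi^i\right)=0}.
\ee
When $G$ is itself a Dirac metric, this equation becomes
\be \label{e:nl2}
\mathcal{N}_G(\xi)^i:=G^{jk}\partial_j\partial_k\xi^i+\frac13F^i_{\ k}G^{kj}\partial_j\ln J=0 .
\ee

\subsection{The shift operator} \label{s:shift}

The linearization of $\mathcal{N}_G$ at $\xi=0$ is the operator (\ref{e:P}). It has the divergence form
\be \label{e:Pdiv}
(P\beta)^i=\partial_j\Big(G^{jk}\partial_k\beta^i+\frac13G^{ij}\theta\Big),\qquad\theta:=\dv\beta .
\ee
For $G=I$ it reduces to $\Delta_L=\dv L$, where $L$ is the flat conformal Killing operator.

Fix $0<\alpha<1$. Let $\mathcal{X}=C^{2,\alpha}_{-3/4}$ and $\mathcal{Y}=C^{0,\alpha}_{-11/4}$ be the weighted H\"older spaces of vector fields decaying as $r^{-3/4}$ and $r^{-11/4}$. We use three classical facts \cite{CSCB79,CBC81,COM81}:
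\begin{itemize}
\item $\Delta_L:\mathcal{X}\to\mathcal{Y}$ is an isomorphism, and a source $\Oi(r^{-4})$ gives a solution $\Oi(r^{-1})$;
\item an elliptic operator asymptotic to $\Delta_L$ is Fredholm from $\mathcal{X}$ to $\mathcal{Y}$;
\item on an asymptotically flat manifold, a conformal Killing vector vanishing at infinity is zero.
\end{itemize}
The symbol of (\ref{e:P}) at a covector $\zeta$ has determinant $\frac43(G^{jk}\zeta_j\zeta_k)^3$. So $P$ stays elliptic along the segment joining $G$ to $I$, and its Fredholm index is zero.

\begin{remark}
Supertranslations bring nothing new. If $\xi=\Oi(1)$ relates two Dirac metrics, Eq.~(\ref{e:nl2}) gives $\Delta_L\xi=\Oi(r^{-3})$. By the first fact above and Liouville's theorem, $\Phi$ is admissible up to a constant translation.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness for bounded anisotropy} \label{s:uniq}

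\subsection{An integral identity}

Let an admissible change relate the Dirac metrics $G$ and $G'$, and set $a:=J^{1/3}$. By Eq.~(\ref{e:nl}), the rows of $aFG-G$ are divergence-free. Multiply by $\xi$ and integrate by parts. The boundary term is $O(r^{-1/2})$, so
\be \label{e:id}
\encadre{\int_{\R^3}S(G,F)\,d^3x=0},\qquad S(G,F):=(aFG-G):E .
\ee
The integrand has two useful expressions:
\be \label{e:S}
S(G,F)=a\tr(EGE^{\rm T})+(a-1)\,G:E=a^3\tr G'+\tr G-(a+1)\tr(FG).
\ee
Since $F^{-1}G'=a^{-2}GF^{\rm T}$, the second one yields the symmetry
\be \label{e:sym}
S(G,F)=J\,S(G',F^{-1}).
\ee
We also note that $|F|^2\geq3a^2$, by the inequality of arithmetic and geometric means.

\subsection{Conformally flat metrics}

Let $G=I$. The function $J-1-\tr E$ is the divergence of a field of size $O(|\xi||E|)$, so its integral vanishes. Subtracting it from Eq.~(\ref{e:id}), we get
\be \label{e:flat}
\int_{\R^3}\left[a\left(|F|^2-\tr F\right)-a^3+1\right]d^3x=0 .
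\ee
Put $y=|F|/\sqrt3\geq a$. Since $\tr F\leq3y$, the bracket is at least $3a(y^2-y)-a^3+1$. For $a<1/2$ this exceeds $1-3/8-1/8$. For $a\geq1/2$ it is at least
\[
3a(a^2-a)-a^3+1=(a-1)^2(2a+1).
\]
The bracket is therefore non-negative. It vanishes only if $a=y=1$ and $\tr F=3$, i.e.\ if $F=I$. This proves case (a).

\begin{remark}
This property is the analogue of the theorem of Knops and Stuart \cite{KS84} on elastic equilibria with affine boundary values. Our argument needs no variational structure.
\end{remark}

\subsection{Eigenvalue ratio at most five}

Consider first a point where $a\geq1$, and let $\lambda$ be the smallest eigenvalue of $G$. In case (b) we can write $G=2\lambda I+H$ with $|H|^2\leq(1+9+9)\lambda^2$. The inequality $|F|^2\geq3a^2$ reads $2\tr E\geq3(a^2-1)-|E|^2$. Inserting both in Eq.~(\ref{e:S}), we get
\begin{align*}
\lambda^{-1}S(G,F)&\geq a|E|^2+(a-1)\left[3(a^2-1)-|E|^2-\sqrt{19}\,|E|\right]\\
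&\geq|E|^2-\sqrt{19}\,(a-1)|E|+6(a-1)^2\ \geq\ \frac5{24}|E|^2 .
\end{align*}
At a point where $a<1$, the same estimate applies to $(G',F^{-1})$, and we use Eq.~(\ref{e:sym}). Thus $S>0$ wherever $F\neq I$. Equation (\ref{e:id}) forces $E=0$, hence $\xi=0$. This proves case (b).

\subsection{Invertibility of the shift operator}

Let $\beta\in\mathcal{X}$ solve $P\beta=0$ and set $Y=(\partial\beta)G^{1/2}$. From Eq.~(\ref{e:Pdiv}),
\[
0=\int_{\R^3}\Big[|Y|^2+\frac13(Y:G^{1/2})(Y:G^{-1/2})\Big]d^3x .
\]
For any $A$ and $B$, the lowest eigenvalue of the quadratic form $Y\mapsto(Y:A)(Y:B)$ is $(A:B-|A||B|)/2$. The integrand is therefore at least
\[
\frac16\left(9-\sqrt{\tr G\,\tr G^{-1}}\right)|Y|^2 .
\]
If $\tr G\,\tr G^{-1}<81$, then $\beta=0$. Having index zero, $P:\mathcal{X}\to\mathcal{Y}$ is an isomorphism. The uniqueness theorem is proved.

\begin{example}
If the eigenvalues of $G$ are $(e^h,e^{-h},1)$, as for a linearly polarized wave, condition (b) allows $|h|\leq\frac12\ln5$. The condition on $P$ allows $\cosh h<4$.
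\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zero modes on a twisted column} \label{s:col}

\subsection{The metric}

In cylindrical coordinates, consider
\be \label{e:col}
\encadre{\tgm_{ij}\,dx^idx^j=d\rho^2+\rho^2d\varphi^2+\left(dz-\omega(\rho)\,d\varphi\right)^2},
\ee
where $\omega$ has compact support in $(0,\infty)$. Where $\omega$ is constant, this is the flat metric of a screw dislocation \cite{GL93}. The inverse matrix in the Cartesian coordinates $(x,y,z)$ is
\be \label{e:Gcol}
G=I+t\otimes e+e\otimes t+|t|^2e\otimes e,\qquad e=\partial_z,\quad t=\rho^{-2}\omega\,\partial_\varphi .
\ee
Its determinant is $1$, and $\partial_jG^{ij}=0$ because $\dv t=0$. The column is invariant under rotations about the $z$-axis, translations along it, and the \defin{half-turn} $(x,y,z)\mapsto(x,-y,-z)$.

\subsection{Separation of variables}

Let $s=\ln\rho$, with a prime for $d/ds$. For $k>0$ and $m\in\mathbb{Z}$ we take the real part of the field
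\be \label{e:mode}
\beta^x\pm i\beta^y=\rho\,b_\pm(s)\,e^{i(m\pm1)\varphi+ikz},\qquad ik\beta^z=\eta(s)\,e^{im\varphi+ikz}.
\ee
Invariance under the half-turn means that $b_\pm$ and $\eta$ are real, which we assume. The divergence is $\theta(s)e^{im\varphi+ikz}$, with
\be \label{e:theta}
\theta=\frac12\sum_\pm\left[b_\pm'+(2\pm m)b_\pm\right]+\eta .
\ee
Let us set
\be
\kappa:=k\omega,\qquad\nu:=m+\kappa,\qquad W:=k^2\rho^2 .
\ee
On a function proportional to $e^{in\varphi+ikz}$, the operator $\rho^2G^{jl}\partial_j\partial_l$ acts as $\partial_s^2-(n+\kappa)^2-W$. The vector $G^{ij}\partial_j\dv\beta$ has the components $(\theta'\mp\nu\theta)/\rho$ along $x\pm iy$ and $i(\omega\nu/\rho^2+k)\theta$ along $z$, up to the exponential factors. Hence $P\beta=0$ is equivalent to
\begin{gather}
\left[(\partial_s+1)^2-(\nu\pm1)^2-W\right]b_\pm+\frac13(\theta'\mp\nu\theta)=0, \label{e:b}\\
\eta''-(\nu^2+W)\eta-\frac13(\kappa\nu+W)\theta=0 . \label{e:eta}
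\end{gather}
With $w_\pm:=b_\pm'+(2\pm m)b_\pm+\theta/3$, Eqs.~(\ref{e:theta}) and (\ref{e:b}) become
\be \label{e:w}
\theta=\frac38(w_++w_-)+\frac34\eta,\qquad
w_\pm'=\pm mw_\pm+\left[\kappa(\kappa+2m\pm2)+W\right]b_\pm\pm\frac{\kappa}{3}\theta .
\ee
We thus have a first order system for $\bm{y}=(b_+,b_-,w_+,w_-,\eta,\eta')\in\R^6$. It contains no derivative of $\kappa$, so it also makes sense for a step function $\kappa$, and for $k=0$. From now on $-1\leq\kappa\leq0$.

\subsection{The modes $m\geq3$ and $m\leq-2$} \label{s:high}

For these modes $|\nu|\geq2$. Let us show that they contain no solution of class $H^1$ on the $(x,y)$-plane. Put $B_\pm=\rho b_\pm$ and $\Theta=\rho\theta$, and use the norm of $L^2(ds)$. Equation (\ref{e:b}) reads
\[
B_\pm''-\left[(\nu\pm1)^2+W\right]B_\pm+\frac13\left[\Theta'-(1\pm\nu)\Theta\right]=0 .
\]
Multiplying by $B_\pm$ gives $\int\Theta\,[B_\pm'+(1\pm\nu)B_\pm]\,ds\leq-3\|B_\pm\|^2$. Equation (\ref{e:theta}) reads
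\[
\Theta=\frac12\sum_\pm\left[B_\pm'+(1\pm\nu)B_\pm\mp\kappa B_\pm\right]+\rho\eta .
\]
Consequently
\be \label{e:high}
\|\Theta\|^2\leq\sum_\pm\Big(\frac12\|\Theta\|\|B_\pm\|-\frac32\|B_\pm\|^2\Big)+\int\Theta\rho\eta\,ds
\leq\frac1{12}\|\Theta\|^2+\int\Theta\rho\eta\,ds .
\ee
Split $\eta=\eta_1+\eta_2$ into the finite-energy solutions of
\[
(-\partial_s^2+\nu^2+W)\eta_1=-\frac13\kappa\nu\theta,\qquad(-\partial_s^2+\nu^2+W)\eta_2=-\frac13k^2\rho^2\theta .
\]
Multiplying the second equation by $\eta_2$ shows that $\int\Theta\rho\eta_2\,ds\leq0$. Multiplying the first one by $\rho^2\eta_1$ gives
\[
\int(\nu^2-1)(\rho\eta_1)^2ds\leq\frac13\|\Theta\|\,\|\nu\rho\eta_1\| .
\]
Since $\nu^2-1\geq\frac34\nu^2$, we obtain $\|\rho\eta_1\|\leq\frac29\|\Theta\|$. Equation (\ref{e:high}) now gives $\|\Theta\|^2\leq(\frac1{12}+\frac29)\|\Theta\|^2$. So $\theta=0$, and then $b_\pm=\eta=0$.

\subsection{Boundary conditions for the remaining modes}

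Near the axis and far from it, the metric is flat. There $\dv\beta$ is harmonic, and Eqs.~(\ref{e:b})--(\ref{e:eta}) show that
\be \label{e:four}
\theta,\qquad\eta-\theta'/6,\qquad\rho\,(b_\pm+\theta/6)
\ee
obey the modified Bessel equations in $k\rho$ of orders $m$, $m$ and $m\pm1$. Equation (\ref{e:theta}) is one non-trivial linear relation between their amplitudes. The solutions regular on the axis (Bessel functions $I$) thus form a three-dimensional space. So do the solutions decaying at infinity (Bessel functions $K$).

Choose a basis of each space and continue these six solutions to a common value of $s$. Their determinant is the \defin{Evans function} $D_m$. It vanishes exactly when the mode $m$ contains a finite-energy solution.

As $k\to0$, the suitably normalized $I_n(k\rho)$ and $K_n(k\rho)$ tend to $\rho^{|n|}$ and $\rho^{-|n|}$. At $k=0$, the solutions for which the quantities (\ref{e:four}) are multiples of these powers form spaces $\cI_m$ and $\cO_m$. They have dimension at most three, again by Eq.~(\ref{e:theta}). They are therefore the limits of the two spaces above. Substituting the powers in the definition of $w_\pm$, we find
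\be \label{e:table}
\begin{array}{c|l|l}
m&\cI_m&\cO_m\\ \hline
1&w_-=0,\quad b_+'=b_+,\quad\eta'=\eta&w_+=0,\quad w_-=2\eta/7,\quad\eta'=-\eta\\
0&b_+'=b_-'=\eta'=0&w_+=w_-=\eta'=0\\
-1&w_+=0,\quad b_-'=b_-,\quad\eta'=\eta&w_-=0,\quad w_+=2\eta/7,\quad\eta'=-\eta
\end{array}
\ee
For instance, on $\cO_1$ we have $b_-\propto\rho^{-1}$, so $w_-=\theta/3$. With $w_+=0$, Eq.~(\ref{e:w}) then gives $\theta=6\eta/7$.

In the next two subsections we take $k=0$ and the step profile
\be \label{e:step}
\kappa=\varepsilon-1\quad\mbox{for }0<s<\ell,\qquad\kappa=0\quad\mbox{otherwise},
\ee
where $\varepsilon>0$ is small. On $(0,\ell)$ the system is $\bm{y}'=M_m\bm{y}$ with a constant matrix $M_m$. The flat evolution preserves $\cI_m$ and $\cO_m$, so that, up to a positive factor,
\be
D_m(\ell)=\det\left[e^{\ell M_m}\cI_m,\ \cO_m\right].
\ee

\subsection{The resonant mode $m=1$} \label{s:res}

Here $\nu=\varepsilon$ on $(0,\ell)$. With $b_\pm=U\pm V$, we have $\theta=U'+2U+V+\eta$ and
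\be \label{e:UV}
\begin{gathered}
U''+2U'+\frac{\theta'}3=\varepsilon^2U+2\varepsilon V,\qquad
V''+2V'=\varepsilon^2V+2\varepsilon U+\frac{\varepsilon\theta}3,\\
\eta''=\varepsilon^2\eta-\frac{\varepsilon(1-\varepsilon)}3\,\theta .
\end{gathered}
\ee
The last equation contains the mechanism. The term in $\theta$, which comes from the gradient of the divergence in $P$, dominates the positive term $\varepsilon^2\eta$ and makes $\eta$ oscillate.

For $\varepsilon=0$ there are four slow solutions,
\[
(U,V,\eta)=\left(c_1-c_4s/8,\ c_2,\ c_3+c_4s\right),
\]
and two fast ones,
\be \label{e:fast}
(U,V,\eta)=(e^{-2s},0,0)\qquad\mbox{and}\qquad(U,V,\eta)=(-se^{-2s}/4,\ e^{-2s},\ 0).
\ee
They span the spectral subspaces of $M_1$ for the eigenvalues $0$ and $-2$. These subspaces persist and depend analytically on $\varepsilon$. On the slow one, $(U,V,\eta,\eta')$ are coordinates, and $U'=-\eta'/8+O(\varepsilon)$, $V'=O(\varepsilon)$.

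Set $\sigma=\sqrt\varepsilon/2$ and $p=\eta'/\sigma$, and let a dot denote $d/d(\sigma s)$. Up to $O(\sigma)$ in its coefficients, the slow system is
\be \label{e:slow}
\dot U=-\frac p8,\qquad\dot V=0,\qquad\dot\eta=p,\qquad\dot p=-\frac43(2U+V+\eta).
\ee
Let $\bm{y}_1,\dots,\bm{y}_4$ be the slow solutions whose values of $(U,V,\eta,p)$ at $s=\ell$ form the standard basis. Let $\bm{y}_5,\bm{y}_6$ be fast solutions tending to (\ref{e:fast}). We let $\varepsilon\to0$ with $u:=\sigma\ell$ in a compact subset of $(0,\infty)$, and evaluate the six boundary conditions (\ref{e:table}) on this basis.

\emph{At $s=\ell$.} The three conditions vanish in the limit on $\bm{y}_4,\bm{y}_5,\bm{y}_6$. On the span of $\bm{y}_1,\bm{y}_2,\bm{y}_3$ they become $\eta=0$ and then
\[
3w_+=11U+10V=0,\qquad3w_-=5U-2V=0 .
\]
This $3\times3$ block is invertible.

\emph{At $s=0$.} By Eq.~(\ref{e:slow}), the limit of $\bm{y}_4$ has $V=0$, $U=-\eta/8$ and $\ddot\eta=-\eta$, so $\eta=\sin(\sigma s-u)$. The values of $(\eta-\eta',\ w_-,\ b_+'-b_+)$ on $\bm{y}_4$, $\bm{y}_5$, $\bm{y}_6$ therefore tend to
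\[
(-\sin u,\ *,\ *),\qquad(0,\,-1,\,-3),\qquad(0,\,1,\,-13/4).
\]
This block has determinant $-\frac{25}4\sin u$.

The limiting $6\times6$ matrix is block triangular. Hence, up to a continuous non-vanishing factor,
\be \label{e:sin}
\encadre{D_1(\ell)=\sin\Big(\frac{\sqrt\varepsilon}2\,\ell\Big)+o(1)}\qquad(\varepsilon\to0),
\ee
uniformly for $u$ in compact subsets of $(0,\infty)$.

\subsection{The modes $m=-1$, $0$ and $2$} \label{s:other}

The ring of Sec.~\ref{s:ring} will couple the different values of $m$. We must therefore find a sign change of $D_1$ that no other mode can compensate. We shall show that, for small $\varepsilon$, each of $D_{-1}$, $D_0$ and $D_2$ has at most $19$ zeros.

For a solution proportional to $e^{\lambda s}$ with generic $\lambda$, Eqs.~(\ref{e:b})--(\ref{e:eta}) give
\[
b_\pm=-\frac{\theta}{3(\lambda+2\pm\nu)},\qquad\eta=\frac{\kappa\nu\,\theta}{3(\lambda^2-\nu^2)} .
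\]
Insert these in Eq.~(\ref{e:theta}) and multiply by the three diagonal symbols of Eqs.~(\ref{e:b})--(\ref{e:eta}). With $\mu=\lambda+1$, this yields the characteristic polynomial of $M_m$:
\be
(\lambda^2-\nu^2)\left\{\left[\mu^2-(\nu+1)^2\right]\left[\mu^2-(\nu-1)^2\right]-\kappa\nu\mu\right\}.
\ee
At $\varepsilon=0$, the quartic in braces is, for $m=2$, $0$ and $-1$ respectively,
\[
\mu(\mu^3-4\mu+1),\qquad\mu(\mu^3-4\mu-1),\qquad(\mu^2-1)(\mu^2-9)-2\mu .
\]
Each has four simple real roots. For the last one, note that it is positive at $0$ and negative at $\pm2$. So $M_m$ has a real spectrum for small $\varepsilon$.

Now $D_m(\ell)$ is a matrix element of the flow induced by $M_m$ on $\bigwedge^3\R^6$, a space of dimension $20$. It solves a scalar equation of order $20$ with constant coefficients and real characteristic roots. By Rolle's theorem it has at most $19$ real zeros, unless it vanishes identically. Let us exclude the latter case.
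\begin{itemize}
\item For $m=2$, the exponents $\lambda$ are $2$ and $0$ on $\cI_2$, and $-2$ and $-4$ on $\cO_2$. Hence $D_2(0)\neq0$.
\item For $m=0$, the intersection $\cI_0\cap\cO_0$ is spanned by the vector $\bm{y}_0$ with $\eta=1$, $\theta=3/4$, $b_\pm=-1/8$. The sum $\cI_0+\cO_0$ is the kernel of the form $\eta'$. On $M_0\bm{y}_0$ this form equals $\frac54\kappa^2$, by Eq.~(\ref{e:eta}). Hence $dD_0/d\ell\neq0$ at $\ell=0$.
\item For $m=-1$, the intersection is spanned by $\bm{y}_0=(1,0,0,0,0,0)$. The sum is the kernel of the form $w_+-(\eta-\eta')/7$. On $M_{-1}\bm{y}_0$ this form equals $\kappa^2$, by Eq.~(\ref{e:w}). Hence $dD_{-1}/d\ell\neq0$ at $\ell=0$.
\end{itemize}

\subsection{Summary} \label{s:sum}

By Eq.~(\ref{e:sin}), we can fix $\varepsilon$ so small that $D_1$ has opposite signs at the two ends of each of the $58$ disjoint intervals $|u-j\pi|\leq1$, $1\leq j\leq58$. The three other Evans functions have at most $57$ zeros in all. So one of these intervals, say $\ell_0\leq\ell\leq\ell_1$, contains none of them.

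These sign conditions are open, and the Evans functions depend continuously on $k\geq0$ and on $\kappa\in L^1(ds)$. We may therefore take $k>0$ small. We may also replace (\ref{e:step}) by a nearby profile $\kappa_\ell$ which is smooth in $(\ell,s)$, compactly supported and valued in $[-1,0]$. Setting $\omega_\ell=\kappa_\ell/k$ and recalling Sec.~\ref{s:high}, we obtain a family of smooth columns such that, at the wave number $k$,
\be \label{e:cross}
\encadre{D_1(\ell_0)D_1(\ell_1)<0,\qquad D_m(\ell)\neq0\quad\mbox{for all }m\neq1,\ \ell\in[\ell_0,\ell_1]}.
\ee
The same holds for the profiles $a\,\omega_\ell$ if the constant $a\leq1$ is close enough to $1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing the column into a ring} \label{s:ring}

In this section $\omega=a\,\omega_\ell$. All constants are uniform in $a\in[0,1]$ and $\ell\in[\ell_0,\ell_1]$. We fix two smooth functions $\chi_0(\rho)$ and $\chi(\rho)$, valued in $[0,1]$ and compactly supported in $(0,\infty)$. We require $\chi_0=1$ near the supports of all the $\omega_\ell$, and $\chi=1$ on the support of $\chi_0$.

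\subsection{An approximate Dirac metric}

Let $(\varpi,\psi,Z)$ be new cylindrical coordinates on $\R^3$. ``Axisymmetric'' refers from now on to rotations in $\psi$. For a large radius $R$, set
\be
x=\varpi-R,\qquad y=Z,\qquad z=R\psi,\qquad\rho=\sqrt{x^2+y^2}.
\ee
Let $G^0$ be the tensor with the components (\ref{e:Gcol}) in the orthonormal frame $(e_\varpi,e_Z,e_\psi)$, so that now $e=e_\psi$. It is invariant under the group $O(2)$ generated by the rotations and the half-turn $(\psi,Z)\mapsto(-\psi,-Z)$. Its determinant is $1$. Only the derivatives of the frame contribute to its divergence, whence
\be \label{e:err}
|\dv G^0|\leq C\chi/R .
\ee
The support of $\chi$ is a tube of volume $O(R)$.

\subsection{An exact Dirac metric}

We look for $G$ in the form
\be \label{e:Gring}
G=G^0+h+q\,Q,\qquad Q:=\chi_0\,e\otimes e+(1-\chi_0)I,
\ee
where $h$ is small, symmetric, traceless and $O(2)$-invariant. The scalar $q$ is fixed by $\det G=1$. Since $(G^0)^{-1}:Q\geq c$, it is a smooth function of the point and of $h$, and it vanishes for $h=0$.

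The choice of $Q$ makes $\dv(qQ)$ small. Near the support of $\omega$, axisymmetry gives $\dv(qQ)=-q\,e_\varpi/\varpi$. Elsewhere $G^0=I$, and $q=O(|h|^2)$ because $h$ is traceless. Thus
\be \label{e:qQ}
|\dv(qQ)|\leq C\chi\left(R^{-1}+|h|\right)|h|+C|h||\partial h| ,
\ee
with the corresponding bound for differences.

Let us write $h=LX$ with $\Delta_LX=g$. The condition $\dv G=0$ becomes
\be \label{e:fix}
g=-\dv G^0-\dv(qQ).
\ee
We solve it among the $O(2)$-invariant fields in $L^{5/2}\cap L^4$. The map $g\mapsto\partial X$ is a convolution with a kernel homogeneous of degree $-2$. By the Sobolev and Calder\'on--Zygmund inequalities, $\|g\|$ controls $\partial X$ in $L^{15}\cap L^\infty$ and $\partial h$ in $L^{5/2}\cap L^4$.

Since $\|\chi\|\leq CR^{2/5}$, Eq.~(\ref{e:err}) gives $\|\dv G^0\|\leq C_0R^{-3/5}$. On the ball of radius $2C_0R^{-3/5}$, Eq.~(\ref{e:qQ}) shows that the right-hand side of Eq.~(\ref{e:fix}) has a Lipschitz constant $O(R^{2/5-3/5})$. For large $R$ it is therefore a contraction of that ball. The fixed point depends continuously on $\ell$ and satisfies
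\be \label{e:small}
\encadre{\|G-G^0\|_{L^\infty}+\|\partial h\|_{L^3}\leq CR^{-3/5},\qquad|\partial G|\leq C\left(\chi+|\partial h|\right)},
\ee
with $C$ independent of $R$.

\subsection{Regularity and decay}

Equation (\ref{e:fix}) is a second order system for $X\in W^{2,4}_{\rm loc}$. Near the support of $\omega$, its principal part is $\Delta_L$. Elsewhere it is a uniformly small quasilinear perturbation of $\Delta_L$. Elliptic regularity shows that $G$ is smooth.

By the same equation, $\partial X$ is a singular integral of $G^0-I+qQ$. This tensor is bounded, and it is $O(|h|^2)$ outside a compact set. So $\partial X\in L^{2p}$ implies $\partial X\in L^p$ for every $p>1$. Starting from $L^{15}\cap L^\infty$, we reach $\partial X\in L^{3/2}$. Interior estimates on balls of radius $r/2$ then give, for fixed $R$,
\be \label{e:decay}
G-I=\Oi(r^{-2}),
\ee
uniformly in $\ell$. Hence $G$ is a Dirac metric. By interpolation, the operator $P:\mathcal{X}\to\mathcal{Y}$ and the map $\mathcal{N}_G$ depend continuously on $\ell$.

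\subsection{Absence of axisymmetric zero modes} \label{s:axi}

Let $\beta$ be axisymmetric, with $\beta\in L^6$, $\partial\beta\in L^2$ and $P\beta=0$. We claim that $\beta=0$ if $R$ is large.

Write $\beta=u+v$, with $v$ parallel to $e$ and $u$ orthogonal to it. Then $\partial u:\partial v=0$ and $\theta=\dv u$. We test Eq.~(\ref{e:Pdiv}) against $u+\varsigma v$, where $0<\varsigma\leq1$ and $\varsigma\sup|t|^2\leq6$.

Two kinds of terms are $o(1)\|\partial\beta\|_{L^2}^2$ as $R\to\infty$. The first are those containing $G-G^0$, by Eq.~(\ref{e:small}). The second are the terms of $G^0-I$ that carry a derivative along $e$. Indeed such a derivative is at most $|\beta|/\varpi$, and the $L^2$ norm of $\beta$ on the tube is at most $CR^{1/3}\|\beta\|_{L^6}$. Since $e\cdot(t^j\partial_ju)=0$, what remains is
\[
\int\Big[|\partial u|^2+\varsigma|\partial v|^2+\frac{\theta^2}3+\frac\varsigma3\,\theta\;e\cdot(t^j\partial_jv)\Big]d^3x
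\ \geq\ \int\Big[|\partial u|^2+\frac\varsigma2|\partial v|^2\Big]d^3x .
\]
This proves the claim.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gribov copies} \label{s:copies}

\subsection{An index for the shift operator}

Let $G$ be one of our columns or rings, let $G_{il}$ denote the entries of $G^{-1}$, and set $\cP:=-G^{-1}P$. Integration by parts gives
\[
\int\beta\cdot\cP\beta=\int\Big[G^{jk}\partial_k\beta^l\,\partial_j(G_{li}\beta^i)+\frac{\theta^2}3\Big]
\geq c\int|\partial\beta|^2-C\int|\partial G||\beta||\partial\beta| .
\]
For a column, we fix a wave number and integrate over one period in $z$. For a ring, the contribution of $\partial h$ to the last term is at most $C\|\partial h\|_{L^3}\|\beta\|_{L^6}\|\partial\beta\|_{L^2}$, which is absorbed thanks to Eq.~(\ref{e:small}). So there is a constant $\Lambda$, the same for all columns and all large rings, such that
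\be \label{e:coer}
\int\beta\cdot(\cP+\Lambda\chi^2)\beta\geq c\int|\partial\beta|^2 .
\ee
The Lax--Milgram theorem then allows us to define
\be
T:=\Lambda\,\chi\,(\cP+\Lambda\chi^2)^{-1}\chi .
\ee
It is a compact operator on the $L^2$ fields over the support of $\chi$. The number $1$ is an eigenvalue of $T$ if and only if $P$ has a finite-energy zero mode. When it is not, we set
\be
\ind T:=(-1)^N,
\ee
where $N$ counts the real eigenvalues larger than $1$ with their algebraic multiplicities. This is the Leray--Schauder index of $I-T$ \cite{Kra64}. It is locally constant in the operator norm and multiplicative under direct sums.

We always restrict $T$ to fields invariant under the half-turn. At a given wave number $k'>0$, these are the fields $\mathrm{Re}\,(\hat\beta(x,y)e^{ik'z})$ with $\hat\beta$ in a real Hilbert space $\mathcal{H}$ that does not depend on $k'$.

\subsection{Index of the column}

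Let $T_{k'}(\ell)$ be the operator of the column at the wave number $k'$. We first take $k'=k$ and decompose according to $m$.

Let $D_m(\ell,\tau)$ be the Evans function of the equation $\cP\beta+(1-\tau)\Lambda\chi^2\beta=0$. Since $\chi$ vanishes near the axis and at infinity, this is a regular eigenvalue problem on a finite interval of $s$, with boundary conditions independent of $\tau$. For such a problem, the order of a zero $\tau$ of the characteristic determinant equals the algebraic multiplicity of the eigenvalue \cite{MM03}. Here the corresponding eigenvalue of $T_k$ is $1/\tau$.

The mode $m$ therefore contributes the sign of $D_m(\ell,1)/D_m(\ell,0)$ to the index. By Eq.~(\ref{e:coer}) the denominator never vanishes. Property (\ref{e:cross}) now gives
\be \label{e:indk}
\ind T_k(\ell_0)=-\ind T_k(\ell_1).
\ee

We must also control the harmonics $jk$. Equation (\ref{e:coer}) gives $\|T_{jk}\|\leq C/j^2$, so only finitely many of them matter. Each $T_{jk}$ is analytic in the amplitude $a\in[0,1]$, and $I-T_{jk}$ is invertible for the flat metric $a=0$. By the analytic Fredholm theorem, we can fix $a$ close to $1$ such that all the $I-T_{jk}$ are invertible at $\ell_0$ and $\ell_1$, and Eq.~(\ref{e:indk}) still holds.

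Let $k_*$ be the largest multiple of $k$ for which the indices at $\ell_0$ and $\ell_1$ differ. Then
\be \label{e:indcol}
\prod_{j\geq1}\ind T_{jk_*}(\ell_0)=-\prod_{j\geq1}\ind T_{jk_*}(\ell_1).
\ee

\subsection{Index of the ring}

Take $R=n/k_*$ with $n$ a large integer. Let $\mathbb{D}_n$ be the group generated by the half-turn and the rotation of angle $2\pi/n$. Let $T^{(n)}(\ell)$ be the operator of the ring, acting on $\mathbb{D}_n$-invariant fields.

We expand the frame components in the harmonics $e^{ijn\psi}=e^{ijk_*z}$. This splits $T^{(n)}$ into blocks $T^{(n)}_j$, $j\geq0$. By Sec.~\ref{s:axi}, the index of the block $j=0$ is defined for all $\ell\in[\ell_0,\ell_1]$, hence constant. For $j\geq1$ the blocks act on $\mathcal{H}$, and
\be \label{e:en}
\frac1{\pi R}\int|\partial\beta|^2d^3x\geq
\int\Big[|\partial_x\hat\beta|^2+|\partial_y\hat\beta|^2+\frac{(jn-1)^2}{\varpi^2}|\hat\beta|^2\Big]\frac\varpi R\,dx\,dy .
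\ee
Together with Eq.~(\ref{e:coer}), this gives $\|T_j^{(n)}\|\leq C/j^2$ uniformly in $n$.

Let us show that $T^{(n)}_j\to T_{jk_*}$ in norm for fixed $j$ and $\ell$. Take $f_n\rightharpoonup f$ in $\mathcal{H}$, and let $\beta_n$ solve
\be \label{e:lim}
-P\beta_n+\Lambda\chi^2G\beta_n=\Lambda\chi Gf_n
\ee
on the ring. By Eq.~(\ref{e:coer}), the energies (\ref{e:en}) are bounded. A subsequence of $\hat\beta_n$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Its limit lies in $H^1(\R^2)$, by lower semicontinuity in Eq.~(\ref{e:en}).

In the divergence form (\ref{e:Pdiv}), the coefficients of Eq.~(\ref{e:lim}) converge locally uniformly to those of the column. The limit therefore solves the column equation, whose solution is unique. So $T_j^{(n)}f_n\to T_{jk_*}f$ strongly. Since $T_{jk_*}$ is compact, norm convergence follows.

We now fix $n$ large. Then $I-T^{(n)}$ is invertible at $\ell_0$ and $\ell_1$, and Eq.~(\ref{e:indcol}) yields
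\be \label{e:indring}
\encadre{\ind T^{(n)}(\ell_0)=-\ind T^{(n)}(\ell_1)}.
\ee

\subsection{Bifurcation}

We apply Krasnosel'skii's degree argument \cite{Kra64}. For its general relation to the Evans function, see P\"otzsche and Skiba \cite{PS25}.

Let $G_\ell$ be the ring metric. On the $\mathbb{D}_n$-invariant parts of $\mathcal{X}$ and $\mathcal{Y}$, consider
\[
\mathcal{F}_\ell(\xi):=-G_\ell^{-1}\mathcal{N}_{G_\ell}(\xi)+\Lambda\chi^2\xi .
\]
This map is smooth near $\xi=0$, where its derivative is $\cP+\Lambda\chi^2$. The derivative has Fredholm index zero (Sec.~\ref{s:shift}). It is injective by Eq.~(\ref{e:coer}), because the fields in $\mathcal{X}$ have finite energy. So $\mathcal{F}_\ell$ has a local inverse, uniformly in $\ell$. For small $\xi$, Eq.~(\ref{e:nl2}) is equivalent to
\be \label{e:LS}
\xi=\mathcal{F}_\ell^{-1}(\Lambda\chi^2\xi).
\ee

Multiplication by $\chi^2$ is compact from $\mathcal{X}$ to $\mathcal{Y}$, so the right-hand side is a compact map. Its derivative at zero is $(\cP+\Lambda\chi^2)^{-1}\Lambda\chi^2$. By elliptic regularity, this operator has the same non-zero eigenvalues and multiplicities as $T^{(n)}(\ell)$.

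By Eq.~(\ref{e:indring}), the Leray--Schauder degrees of Eq.~(\ref{e:LS}) on a small ball are opposite at $\ell_0$ and $\ell_1$. Homotopy invariance of the degree then forces a solution on the boundary of the ball, for some $\ell\in(\ell_0,\ell_1)$. We have obtained solutions $\xi\neq0$ of arbitrarily small norm.

Such a solution is not axisymmetric if it is small enough. Indeed $P$ is Fredholm and is injective on axisymmetric fields (Sec.~\ref{s:axi}). On these fields we thus have $\|P\xi\|\geq c\|\xi\|$ uniformly in $\ell$, whereas Eq.~(\ref{e:nl2}) gives $\|P\xi\|\leq C\|\xi\|^2$.

We fix one such pair $(\ell,\xi)$ with $|\partial\xi|<1/2$, so that $\Phi=\mathrm{id}+\xi$ is a diffeomorphism. Elliptic regularity gives $\xi=\Oi(r^{-3/4})$. Equations (\ref{e:nl2}) and (\ref{e:decay}) then give $\Delta_L\xi=\Oi(r^{-4})$, whence $\xi=\Oi(r^{-1})$.

\subsection{A circle of Dirac coordinate systems}

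Let $\mathcal{R}_\vartheta=e^{\vartheta\Omega}$ be the rotation of angle $\vartheta$ about the $Z$-axis. Since $G=G_\ell$ is axisymmetric, all the maps
\be
\encadre{\Phi_\vartheta:=\mathcal{R}_\vartheta\circ\Phi\circ\mathcal{R}_{-\vartheta}}
\ee
solve Eq.~(\ref{e:nl}), and they all have the form $x+\Oi(r^{-1})$. The Dirac metric produced by $\Phi_\vartheta$ is the image under $\mathcal{R}_\vartheta$ of the Dirac metric $G'$ produced by $\Phi$.

The maps $\Phi_\vartheta\circ\Phi^{-1}$ solve Eq.~(\ref{e:nl}) for $G'$ and reduce to the identity at $\vartheta=0$. Their derivative there is
\be
\beta:=(\Omega\,\Phi-F\,\Omega x)\circ\Phi^{-1}=(\Omega\xi-E\,\Omega x)\circ\Phi^{-1}=\Oi(r^{-1}).
\ee
It is therefore annihilated by the shift operator of $G'$. It is not zero, since $\xi$ is not axisymmetric. After rotation, this proves property (iii) for every $\Phi_\vartheta$.

Suppose that $G'$ were axisymmetric. Then $\beta$ would be the difference of two conformal Killing vectors of $G'$, namely the rotation generator and its push-forward by $\Phi$. Since $\beta$ vanishes at infinity, it would be zero (Sec.~\ref{s:shift}), a contradiction. So only finitely many rotations fix $G'$, and its images form a circle of distinct Dirac metrics. This proves properties (i) and (ii).

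These three properties involve only the conformal class. By Appendix~\ref{s:vac}, that class carries axisymmetric, asymptotically flat vacuum data. The non-uniqueness theorem is proved.

\begin{remark}
The Dirac condition is scale invariant, and $G(x/\lambda)-I\to0$ in $H^1(\R^3)$ as $\lambda\to0$. Smallness in $H^1$ therefore cannot replace the pointwise bound in the uniqueness theorem.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Vacuum data in a given conformal class} \label{s:vac}

Let $\tgm$ be a smooth axisymmetric metric on $\R^3$ with $\tgm_{ij}-\delta_{ij}=\Oi(r^{-2})$. We make no assumption on its Yamabe class. We take a mean curvature that is a small constant on a large ball, an idea of Isenberg, Mazzeo and Pollack \cite{IMP03}. We then use barriers and a fixed point, as in Dilts, Isenberg, Mazzeo and Meier \cite{DIMM14}.

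\subsection{The equations}

With a vanishing transverse-traceless part, the vacuum constraints are (Sec.~8.2 of Ref.~\cite{Gou07})
\begin{gather}
\mathcal{L}(\Psi):=-8\tilde D_i\tilde D^i\Psi+\tilde R\,\Psi+\frac23K^2\Psi^5=|\tilde LX|^2\,\Psi^{-7}, \label{e:ham}\\
\tilde\Delta_LX^i=\frac23\Psi^6\tilde D^iK . \label{e:mom}
\end{gather}
The physical data are $\gamma_{ij}=\Psi^4\tgm_{ij}$ and $K^{ij}=\Psi^{-10}(\tilde LX)^{ij}+\frac13K\gamma^{ij}$.

Let $\zeta$ be a smooth cutoff valued in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\jr=\sqrt{1+r^2}$, we choose
\be
K=\frac\epsilon{r_1}\,\zeta\Big(\frac r{r_1}\Big),\qquad v=\Big(\frac{r_1}{\jr}\Big)^{3/4},
\ee
where $\epsilon>0$ will be small and $r_1\geq1$ large.

Replace $\Psi$ in Eq.~(\ref{e:mom}) by a continuous function $0\leq\phi\leq2$ on the shell $r_1\leq r\leq2r_1$. For $p>3$, the operator $\tilde\Delta_L$ is an isomorphism between the weighted Sobolev spaces $W^{2,p}_{-3/8}$ and $L^p_{-19/8}$ \cite{COM81,DIMM14}. The source has norm at most $C\epsilon r_1^{3/8}$. The weighted Sobolev embedding then gives the first of the bounds
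\be \label{e:LX}
|\tilde LX|^2\leq C\epsilon^2v\jr^{-2},\qquad K^2\leq C\epsilon^2v\jr^{-2},
\ee
and the second is immediate. The constant $C$ does not depend on $\epsilon$, $r_1$ or $\phi$.

\subsection{Barriers}

We have $\Delta r^{-3/4}=-\frac3{16}r^{-11/4}$, $\tilde R=O(r^{-4})$ and $1\leq v\jr^{3/4}$. So there is a radius $r_0$, independent of $r_1$, such that
\be \label{e:bar}
-8\tilde D_i\tilde D^iv-|\tilde R|(1+v)\geq c\,v\jr^{-2}\qquad\mbox{for }r\geq r_0 .
\ee
We fix $\epsilon$ with $C\epsilon^2\leq c$. Then $\Psi_+:=1+v$ is a supersolution of Eq.~(\ref{e:ham}) for $r\geq r_0$. For $r\leq r_0$, we have $K^2\Psi_+^5\geq c\,\epsilon^2r_1v$, while all the other terms are $O(v)$. Hence $\Psi_+$ is a supersolution everywhere if $r_1$ is large. Note that $\Psi_+\leq2$ on the shell.

By Eqs.~(\ref{e:LX}) and (\ref{e:bar}), the function $\max(0,1-v)$ is a weak subsolution of $\mathcal{L}(\Psi)=0$. Monotone iteration on an increasing sequence of balls gives a solution $\Psi_-$ of that equation between $\max(0,1-v)$ and $\Psi_+$. It is positive by the strong maximum principle, and it is a subsolution of Eq.~(\ref{e:ham}).

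\subsection{Solution of the constraints}

For each $\phi$, Eq.~(\ref{e:ham}) has a solution between $\Psi_-$ and $\Psi_+$. This solution is unique. Indeed the ratio $u=\Psi_2/\Psi_1$ of two solutions tends to $1$ at infinity and obeys, in the metric $\Psi_1^4\tgm$,
\[
-8\Delta u+\frac23K^2(u^5-u)+|\tilde LX|_{\tgm}^2\,\Psi_1^{-12}(u-u^{-7})=0 .
\]
The maximum principle gives $u=1$.

The map sending $\phi$ to the restriction of $\Psi$ to the shell preserves the convex set of axisymmetric continuous functions valued in $[0,2]$. It is compact by elliptic estimates, and continuous by uniqueness. Schauder's theorem provides a fixed point, which gives a smooth axisymmetric solution of Eqs.~(\ref{e:ham})--(\ref{e:mom}).

Outside a compact set $K=0$, so the flat Laplacians $\Delta_LX$ and then $\Delta\Psi$ are $\Oi(r^{-4})$. Hence $X$ and $\Psi-1$ are $\Oi(r^{-1})$, and
\be
\encadre{\gamma_{ij}-\delta_{ij}=\Oi(r^{-1}),\qquad K_{ij}=\Oi(r^{-2})}.
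\ee
The data are thus asymptotically flat in the sense of Sec.~7.2 of Ref.~\cite{Gou07}. They remain so in every coordinate system $x'=\Phi_\vartheta(x)$.

\end{document}
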